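# A direct proof of the classification of linear duals in Poly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spivak and Srinivasan proved that, in the linearly distributive category of polynomial functors, $q$ is left dual to $p$ if and only if $q\cong A\mathsf y$ and $p\cong \mathsf y^A$ for some set $A$. Their proof passes through a theory of biclosed linearly distributive categories. We prove both directions in half a page, using only the definitions and naturality. One snake equation, evaluated at the one-point set, gives a single identity from which both isomorphisms follow. The proof never uses that the functors are polynomial.

## 1. Introduction

Let $\mathsf{Poly}$ be the category whose objects are the coproducts of representable functors $\mathsf{Set}\to\mathsf{Set}$ and whose morphisms are natural transformations. Write $\mathsf y$ for the identity functor, $\mathsf y^A$ for $X\mapsto X^A$, and $A\mathsf y$ for the *linear* functor $X\mapsto X\times A$.

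The Dirichlet product $\otimes$ and composition $F\triangleleft G=F\circ G$ are monoidal structures with common unit $\mathsf y$. They are linked by distributors $\partial^L$ and $\partial^R$, recalled in Section 2, which make $\mathsf{Poly}$ a linearly distributive category (LDC) [CS, GL, SS].

Any maps $\eta:\mathsf y\to p\triangleleft q$ and $\varepsilon:q\otimes p\to\mathsf y$ determine two *snakes*, written here with unitors suppressed:

$$
S_p:\quad p\xrightarrow{\ \eta\otimes p\ }(p\triangleleft q)\otimes p\xrightarrow{\ \partial^R\ }p\triangleleft(q\otimes p)\xrightarrow{\ p\triangleleft\varepsilon\ }p,
$$

$$
S_q:\quad q\xrightarrow{\ q\otimes\eta\ }q\otimes(p\triangleleft q)\xrightarrow{\ \partial^L\ }(q\otimes p)\triangleleft q\xrightarrow{\ \varepsilon\triangleleft q\ }q.
$$

If both are identities, then $(\eta,\varepsilon)$ is a *duality* and $q$ is *left dual* to $p$.

**Theorem.** *In $\mathsf{Poly}$, $q$ is left dual to $p$ if and only if $q\cong A\mathsf y$ and $p\cong\mathsf y^A$ for some set $A$. More precisely:*

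**(a)** *For every set $A$, the maps*
$$\eta(x)=\big(a\mapsto(x,a)\big),\qquad \varepsilon\big((x,a)\otimes f\big)=(x,f(a))$$
*form a duality between $q=A\mathsf y$ and $p=\mathsf y^A$. We call it the standard duality.*

**(b)** *For every duality between $q$ and $p$, there are isomorphisms $q\cong A\mathsf y$ and $p\cong\mathsf y^A$, with $A=q(1)$, that carry it to the standard duality.*

### Previous work

The classification is due to Spivak and Srinivasan [SS, Corollary 4.12 and Theorem 4.14]. Theirs is the only proof I know of in the literature. It uses a closure for $\otimes$, a coclosure for $\triangleleft$, and computations of both in $\mathsf{Poly}$ (their Lemmas 4.9 and 4.10).

- For existence, they prove a duality criterion for biclosed LDCs in terms of a double-dual map (Theorem 4.6), and compute that map (Theorem 4.11).
- For necessity, they prove a retract theorem for biclosed LDCs (Theorem 4.8). Counting positions then gives $p\cong\mathsf y^A$, and counting global sections gives $q\cong B\mathsf y$. Finally they obtain $A\cong B$ by exhibiting each set as a retract of the other.

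The same pairs are known to be the ordinary adjoint pairs in $\mathsf{Poly}$ [Sp]. That statement concerns a counit $q\triangleleft p\to\mathsf y$ rather than $q\otimes p\to\mathsf y$, and we do not use it.

### What is new

The contribution is the proof in Section 3. It uses no closure, coclosure, double dual or LDC coherence axiom, and no positions or directions. Both snakes are factored through functors built from the same set $q(1)$, so there are never two sets to compare. One computation serves both directions of the theorem. As by-products, the isomorphisms are explicit and the theorem extends beyond polynomial functors (§4.1).

Two ingredients have precedents. Our factorization of $S_p$ is the concrete form of the first retract in [SS, Theorem 4.8]. Reading $\varepsilon$ as a natural pairing $qX\times pY\to X\times Y$ is the viewpoint of the *interaction laws* of Katsumata, Rivas and Uustalu [KRU].

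## 2. Definitions

This section writes out the structure defined in [SS, §3]. Let $1=\{*\}$. We suppress the bijections $1\times X\cong X\cong X\times1$, and identify an element $x\in X$ with a map $x:1\to X$.

**The product $\otimes$.** The Dirichlet product is Day convolution [D] for the cartesian product of sets. That is, there is a universal family

$$FX\times GY\to(F\otimes G)(X\times Y),\qquad (u,v)\mapsto u\otimes v,$$

natural in $X$ and $Y$. Maps $F\otimes G\to H$ thus correspond to natural families $FX\times GY\to H(X\times Y)$. On morphisms, $(\varphi\otimes\psi)(u\otimes v)=\varphi(u)\otimes\psi(v)$.

**Unitors.** The unitor $\mathsf y\otimes G\to G$ corresponds to the canonical strength

$$\mathrm{st}:X\times GY\to G(X\times Y),\qquad \mathrm{st}(x,v)=G\big(t\mapsto(x,t)\big)(v).$$

Its inverse is $v\mapsto *\otimes v$. The unitor $G\otimes\mathsf y\to G$ is the mirror image, with inverse $v\mapsto v\otimes *$.

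**Distributors.** The interchange map $(F\triangleleft G)\otimes(H\triangleleft K)\to(F\otimes H)\triangleleft(G\otimes K)$ is obtained by applying the universal family twice:

$$F(GX)\times H(KY)\to(F\otimes H)(GX\times KY)\to(F\otimes H)\big((G\otimes K)(X\times Y)\big).$$

The distributors are its cases $H=\mathsf y$ and $G=\mathsf y$, followed by the unitors. Thus

$$\partial^R:(F\triangleleft G)\otimes K\to F\triangleleft(G\otimes K),\qquad w\otimes u\mapsto F(v\mapsto v\otimes u)(w),\tag{R}$$

$$\partial^L:F\otimes(H\triangleleft K)\to(F\otimes H)\triangleleft K,\qquad v\otimes w\mapsto(F\otimes H)(\mathrm{st})(v\otimes w).\tag{L}$$

In (R), $w\in F(GX)$ and $u\in KY$. In (L), $v\in FX$ and $w\in H(KY)$, and the right-hand $v\otimes w$ is formed in $(F\otimes H)(X\times KY)$.

## 3. Proof of the theorem

Take any maps $\eta:\mathsf y\to p\triangleleft q$ and $\varepsilon:q\otimes p\to\mathsf y$. Put

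$$A=q(1),\qquad e=\eta_1(*)\in p(A),\qquad \langle v,u\rangle=\varepsilon(v\otimes u)\in X\times Y\quad(v\in qX,\ u\in pY).$$

The pairing is natural in $X$ and $Y$, and $e$ determines $\eta$ by naturality. Define four natural transformations:

$$
\begin{aligned}
\alpha&:p\to\mathsf y^A, & u&\mapsto\big(a\mapsto\langle a,u\rangle\big), &\qquad\quad \alpha'&:\mathsf y^A\to p, & f&\mapsto p(f)(e),\\
\beta&:q\to A\mathsf y, & v&\mapsto\langle v,e\rangle, & \beta'&:A\mathsf y\to q, & (x,a)&\mapsto q(x)(a).
\end{aligned}
$$

Note that $\beta'$ is the strength $X\times q(1)\to qX$.

Follow $u\in pX$ and $v\in qX$ along the snakes. By (R), (L) and the naturality of $\varepsilon$,

$$
\begin{aligned}
S_p&:\ u\ \mapsto\ e\otimes u\ \mapsto\ p(a\mapsto a\otimes u)(e)\ \mapsto\ p\big(a\mapsto\langle a,u\rangle\big)(e),\\
S_q&:\ v\ \mapsto\ v\otimes e\ \mapsto\ (q\otimes p)(\beta'_X)(v\otimes e)\ \mapsto\ \beta'_X\langle v,e\rangle .
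\end{aligned}
$$

In other words,

$$S_p=\alpha'\alpha,\qquad S_q=\beta'\beta.\tag{1}$$

**(a)** For the standard maps, $e=\mathrm{id}_A$ and $\langle(x,a),f\rangle=(x,f(a))$. Then $\alpha,\alpha',\beta,\beta'$ are all identities, and by (1) so are both snakes.

**(b)** Suppose both snakes are identities, so that $\alpha'\alpha=\mathrm{id}$ and $\beta'\beta=\mathrm{id}$. The component of $\beta'$ at $1$ is $\mathrm{id}_A$, hence so is that of $\beta$. This says

$$\langle a,e\rangle=a\qquad\text{for all }a\in A.$$

Naturality of the pairing along $x:1\to X$ and $f:A\to Y$ now gives

$$\big\langle\beta'(x,a),\,\alpha'(f)\big\rangle=\big\langle q(x)(a),\,p(f)(e)\big\rangle=(x,f(a)).\tag{2}$$

Taking $X=1$ in (2) gives $\alpha\alpha'=\mathrm{id}$. Taking $f=\mathrm{id}_A$ gives $\beta\beta'=\mathrm{id}$. So $\alpha:p\to\mathsf y^A$ and $\beta:q\to A\mathsf y$ are isomorphisms.

By (2), they carry $\varepsilon$ to the standard counit. Since $\beta_1=\mathrm{id}_A$ and $\alpha(e)=\mathrm{id}_A$, they carry $\eta$ to the standard unit. ∎

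## 4. Complements

The proof is complete, and nothing below is used in it. We record its wider scope and recover the companion results on $\mathsf{Poly}$ from [SS].

### 4.1 Non-polynomial functors

Sections 2 and 3 use only composition and the universal property of Day convolution. The theorem therefore holds, with the same proof, in every full subcategory of endofunctors of $\mathsf{Set}$ that contains $\mathsf{Poly}$ and is closed under these two operations. The accessible endofunctors are an example. Enlarging $\mathsf{Poly}$ in this way creates no new dual pairs.

### 4.2 Evaluation, coevaluation and double duals

In [SS], the standard duality is described by universal maps. Let $\mathrm{ev}:[p,\mathsf y]\otimes p\to\mathsf y$ be universal among maps $z\otimes p\to\mathsf y$. Let $\mathrm{coev}:\mathsf y\to(\mathsf y/q)\triangleleft q$ be universal among maps $\mathsf y\to z\triangleleft q$. The Yoneda lemma gives

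$$\mathsf{Poly}(z\otimes\mathsf y^A,\mathsf y)\cong\mathsf{Poly}(z,A\mathsf y),\qquad \mathsf{Poly}(\mathsf y,z\triangleleft A\mathsf y)\cong z(A)\cong\mathsf{Poly}(\mathsf y^A,z).$$

The standard $\varepsilon$ and $\eta$ correspond to identities under these bijections. So they are $\mathrm{ev}$ and $\mathrm{coev}$, as stated in [SS, Corollary 4.12].

Equation (1) also shows what each snake does on its own.

**Proposition.** *If $S_p=\mathrm{id}$, then $p$ is representable. If $S_q=\mathrm{id}$, then $q$ is linear.*

*Proof.* By (1), $p$ is a retract of $\mathsf y^A$ in the first case, and $q$ is a retract of $A\mathsf y$ in the second. An idempotent on either functor is induced by an idempotent function $h:A\to A$. It therefore splits through $\mathsf y^{h(A)}$ or $h(A)\mathsf y$, respectively. ∎

The double-dual maps of [SS] are

$$\Phi_p=(\mathrm{id}\triangleleft\mathrm{ev})\,\partial^R\,(\mathrm{coev}\otimes p):\ p\to\mathsf y/[p,\mathsf y],$$

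$$\Psi_q=(\mathrm{ev}\triangleleft q)\,\partial^L\,(\mathrm{id}\otimes\mathrm{coev}):\ [\mathsf y/q,\mathsf y]\to q.$$

Suppose $\chi\Phi_p=\mathrm{id}$. By naturality, the pair $\big((\chi\triangleleft\mathrm{id})\,\mathrm{coev},\ \mathrm{ev}\big)$ has $S_p=\chi\Phi_p=\mathrm{id}$, so $p$ is representable. Likewise, if $\Psi_q\Omega=\mathrm{id}$, then the pair $\big(\mathrm{coev},\ \mathrm{ev}\,(\Omega\otimes\mathrm{id})\big)$ has $S_q=\mathrm{id}$, so $q$ is linear.

Conversely, $\Phi_{\mathsf y^A}$ and $\Psi_{A\mathsf y}$ are the two snakes of the standard duality, so they are identities. This recovers [SS, Theorems 4.11 and 4.13]. The additional composite displayed in each of those theorems is the other snake.

### 4.3 Cores

The *mixor* $F\otimes G\to F\triangleleft G$ is the distributor with middle object $\mathsf y$. The *left core* consists of those $F$ for which it is invertible for every $G$. The *right core* consists of those $G$ for which it is invertible for every $F$. For completeness, we include a condensed form of the argument of [SS, Lemma 5.8].

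For $F=\sum_{i\in I}\mathsf y^{D_i}$ and $G=\sum_{j\in J}\mathsf y^{E_j}$, the mixor has components

$$\sum_{i\in I}\ \sum_{j\in J}\ \prod_{d\in D_i}X^{E_j}\longrightarrow\sum_{i\in I}\ \sum_{g:D_i\to J}\ \prod_{d\in D_i}X^{E_{g(d)}}.$$

It maps the summand $(i,j)$ identically onto the summand $(i,\mathrm{const}_j)$. So it is invertible exactly when each diagonal $J\to J^{D_i}$ is bijective.

The diagonal $J\to J^D$ is bijective whenever $D$ or $J$ is a singleton. Taking $J=2$ forces $D$ to be a singleton, and taking $D=\varnothing$ forces $J$ to be one. Hence the left core consists of the linear functors and the right core of the representables. By the theorem, these are exactly the left duals and the right duals, respectively.

### 4.4 Why the set is $q(1)$

In any LDC, a duality with $q$ left dual to $p$ yields a standard bijection $\mathrm{Hom}(x\otimes p,z)\cong\mathrm{Hom}(x,z\triangleleft q)$, natural in $x$ and $z$ (see [CKS] on linear adjoints). In $\mathsf{Poly}$, with $A=q(1)$, it gives

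$$\mathsf{Poly}(p,z)\cong\mathsf{Poly}(\mathsf y,z\triangleleft q)\cong z(A).$$

So $p\cong\mathsf y^A$, and then

$$qX\cong\mathsf{Poly}(\mathsf y^X,q)\cong\mathsf{Poly}(\mathsf y^X\otimes\mathsf y^A,\mathsf y)\cong X\times A.$$

This explains the choice of maps in Section 3. The general bijection relies on the LDC coherence axioms. Section 3 avoids those axioms and proves existence at the same time.
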